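# Maximum likelihood for observation-driven models that are stable only on their own data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Likelihood theory for observation-driven models usually requires the filter of every candidate parameter to forget its initial value on the observed series. We replace this requirement by a condition on the model alone: each filter must contract volumes in mean when it is run on data generated with its own parameter. The exact global maximiser of the likelihood is then strongly consistent, even if the filters at wrong parameters are not invertible on the sample. The first moment in this condition cannot be replaced by any smaller moment. Contraction in mean square at the true parameter adds asymptotic normality. For the Student-t location and Beta-t-EGARCH models, this proves consistency and asymptotic normality on the whole of Harvey's region $b<1$, which is exactly where the Fisher information is finite. For Gray's regime-switching GARCH model, we obtain stationarity, invertibility and asymptotic normality under explicit conditions that do not involve the transition probabilities.

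*AMS subject classifications:* Primary 62F12; secondary 62M10, 37H15, 60J05.

*Keywords:* Invertibility, maximum likelihood, score-driven models, regime-switching GARCH, volume growth, Fisher information.

## 1. Introduction

Many time series models are observation-driven in the sense of Cox (1981). The law of the next observation depends on a state, and the state is updated from the data:
$$
Y_t\mid\text{past}\ \sim\ p(\cdot\mid X_t,\theta_0),\qquad X_{t+1}=\phi(X_t,\theta_0,Y_t).\tag{1}
$$
The update is linear in the state for GARCH models. It is nonlinear for the score-driven models of Creal, Koopman and Lucas (2013) and Harvey (2013), and for the regime-switching GARCH model of Gray (1996).

Two examples show the difficulty. In the Student-t location model of Harvey and Luati (2014), $Y_t=\omega+X_t+\varepsilon_t$ with Student errors, and
$$
X_{t+1}=\varphi X_t+\kappa\,\psi(Y_t-\omega-X_t),\qquad \psi(u)=\frac{u}{1+u^2/(\nu\sigma^2)}.\tag{2}
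$$
In Gray's model with zero means and constant transition probabilities, $(S_t)$ is a hidden two-state Markov chain, $(Z_t)$ is an independent i.i.d. $\mathcal N(0,1)$ sequence, and
$$
Y_t=\sqrt{h_{t,S_t}}\,Z_t,\qquad h_{t+1,j}=\omega_j+\alpha_jY_t^2+\beta_jh_t,\qquad h_t=\sum_i\pi_{t,i}h_{t,i}.\tag{3}
$$
Here $\pi_{t,i}$ is the probability that $S_t=i$ given the past observations. The variances and the probabilities feed back into each other.

To estimate $\theta_0$, one runs the recursion at each $\theta\in\Theta$ from an arbitrary initial value and maximises the resulting likelihood. The standard theory rests on Bougerol (1993). It assumes that, for every $\theta\in\Theta$, the global Lipschitz constant of the update or of an iterate has a negative mean logarithm under the true law of the data. See Straumann and Mikosch (2006), Blasques, Gorgi, Koopman and Wintenberger (2018), and Blasques, van Brummelen, Koopman and Lucas (2022). This condition involves an unknown law, and its explicit forms are restrictive. In (2) with $\varphi,\kappa>0$, the one-step Lipschitz constant on the real line is at least $\varphi+\kappa/8$. For $\varphi=0.98$ it exceeds one as soon as $\kappa>0.16$.

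Harvey (2013) and Harvey and Luati (2014) base their asymptotic statements on the condition
$$
b:=\mathbb E\big(\varphi-\kappa\psi'(\varepsilon_1)\big)^2<1.\tag{4}
$$
For $\nu\ge3$ it allows all $0\le\varphi<1$ and $0<\kappa\le1$. However, as Blasques et al. (2018) point out, their arguments treat the initial state as known and apply only to a maximiser over a small neighbourhood of $\theta_0$. To our knowledge, it has remained open whether (4) suffices for the maximum likelihood estimator (MLE) itself.

Less is known about (3). Krabbe (2024) proves consistency and asymptotic normality for the switching model of Haas, Mittnik and Paolella (2004), whose variances do not depend on the regime probabilities. For a model in which past regimes are integrated out, as in (3), Xie and Yu (2005) give a consistency theorem and examine normality by simulation. We know of no proof of invertibility or asymptotic normality for (3).

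In this paper the filter at $\theta$ is required to be stable only along trajectories generated by $\theta$. Under regularity and identifiability conditions, we prove the following.

| Contraction under the parameter's own law | Required at | Conclusion |
|---|---|---|
| lengths, in mean | $\theta_0$ | invertibility, unique stationary solution |
| volumes, in mean | every $\theta\in\Theta$ | strong consistency |
| in addition, lengths in mean square | $\theta_0$ | asymptotic normality |

The estimator is the exact maximiser over $\Theta$, with no grid, penalty or data-dependent constraint. These results show that (4) is sufficient, and they cover (3) on an explicit open set of parameters. We do not claim that this last set is maximal. Correct specification is assumed throughout.

The consistency proof joins two classical tools: the cell count behind the entropy inequality of Ruelle (1978), and Hellinger affinity bounds in the manner of Le Cam (1973). As in Wintenberger and Cai (2011), a condition imposed at a single parameter is turned into a uniform bound on a small ball, and compactness finishes the argument. For hidden Markov models, consistency without filter stability was obtained by Douc, Moulines, Olsson and van Handel (2011). The truncated distance in Section 2 and the uniqueness argument there follow Hairer, Mattingly and Scheutzow (2011). The information inequality used for (3) is related to the entropy bounds for filters of Clark, Ocone and Coumarbatch (1999).

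Section 2 introduces the stability conditions and proves invertibility. Section 3 treats the MLE. Section 4 contains the two applications. The Appendix verifies the regularity conditions for Gray's model.

## 2. Models that are stable on their own data

### 2.1. The general model

The observation space $\mathcal Y$ is a Euclidean space with Lebesgue measure, or a finite set with counting measure. The state space $\mathcal X\subset\mathbb R^k$ is closed and convex. The parameter set $\Theta$ is compact and lies in a compact convex set $\bar\Theta\subset\mathbb R^d$. Both $\mathcal X$ and $\bar\Theta$ have interior points.

For $z=(x,\theta)\in\mathcal Z=\mathcal X\times\bar\Theta$, the function $p(\cdot\mid z)$ is a positive density and $\phi(z,\cdot)$ takes values in $\mathcal X$. We assume that $\phi$, $\ell=\log p$ and their $z$-derivatives up to order three are continuous in $(z,y)$, for $z$ in a neighbourhood of $\mathcal Z$.

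Given a word $\mathbf y\in\mathcal Y^m$, let $\Phi_m(z,\mathbf y)$ be the state reached from $x$ after $m$ updates with parameter $\theta$. Let $p_m(\mathbf y\mid z)$ be the product of the $m$ conditional densities, and put $J_m=\partial_x\Phi_m$. The law of $(Y_t)_{t\ge1}$ with marginals $p_m(\cdot\mid z)$ is denoted $\mathbb P_z$.

Unless stated otherwise, the data have law $\mathbb P=\mathbb P_{x_1,\theta_0}$, where $\theta_0\in\Theta$ and $x_1\in\mathcal X$ are unknown. We write
$$
\mathcal F_t=\sigma(Y_1,\dots,Y_t),\qquad \hat X_t(z)=\Phi_{t-1}(z,Y_{1:t-1}),\qquad X_t=\hat X_t(x_1,\theta_0).
$$
The symbol $|\cdot|$ denotes Euclidean and operator norms, $\|\cdot\|_u$ is the $L^u$ norm, and $D$ is the derivative in $z$. The constants $C<\infty$ and $r\in(0,1)$ may change from line to line.

### 2.2. Regularity and recurrence

Taking suprema over $z'\in\mathcal Z$ with $|z'-z|\le1$, define
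$$
\bar p_m(\mathbf y\mid z)=\sup_{z'}p_m(\mathbf y\mid z'),\qquad
H_m(z,\mathbf y)=1+\sup_{z'}\sum_{i=1}^2\big(|D^i\Phi_m|+|D^i\log p_m|\big)(z',\mathbf y).
$$

**(RG)** For all $m,q\ge1$, we have $\sup_{z\in\mathcal Z}\int H_m(z,\mathbf y)^q\,\bar p_m(\mathbf y\mid z)\,d\mathbf y<\infty$.

The next assumption prevents the filters from escaping to infinity. Its first part is automatic when $\mathcal X$ is compact.

**(DR)** For every compact $K\subset\mathcal X$ and every $x_1\in K$, the sets $\mathcal C_t=\{\hat X_t(z):z\in K\times\Theta\}$ satisfy the following under $\mathbb P_{x_1,\theta_0}$.

1. There are finite $\mathcal F_{t-1}$-measurable variables $U_t\ge1\vee\sup_{x\in\mathcal C_t}|x|$ and constants $a_0\in(0,1)$, $b_0>0$ with $\mathbb E[U_{t+1}\mid\mathcal F_{t-1}]\le a_0U_t+b_0$.
2. There are variables $W_t\ge1\vee\operatorname{diam}\mathcal C_t$ that bound the $z$-derivatives of orders one to three of $\phi(z,Y_t)$ and $\ell(z,Y_t)$ on $\operatorname{conv}(\mathcal C_t)\times\bar\Theta$, with $\sup_t\mathbb EW_t^q<\infty$ for every $q$.

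We also ask that some word, however unlikely, nearly erases the initial value at $\theta_0$.

**(RS)** For every compact $K\subset\mathcal X$, every $\eta>0$ and all large $m$, there is $\mathbf y\in\mathcal Y^m$ with $\operatorname{diam}\Phi_m(K\times\{\theta_0\},\mathbf y)<\eta$.

From now on $K$ is a fixed compact set containing $x_1$, and $K_L=\{x\in\mathcal X:|x|\le L\}$.

**Lemma 1.** *Under* (DR) *there are $L,c>0$ with the following property. For $t_0,m\ge1$, put $t_j=t_0+jm$ and $N_n=\#\{0\le j<n:U_{t_j}\le L\}$. Then $\mathbb P(N_n\le cn)\le Cr^n$. None of the constants depends on $t_0$ or $m$.*

*Proof.* Put $b_1=b_0/(1-a_0)$, $a_1=(1+a_0)/2$ and $L=2b_1/(1-a_0)$. Iterating (DR) gives $\sup_t\mathbb EU_t<\infty$ and
$$
\mathbb E[U_{t_{j+1}}\mid\mathcal F_{t_j-1}]\le a_0U_{t_j}+b_1 .
$$
The right side is always at most $(1+b_1)U_{t_j}$, and is at most $a_1U_{t_j}$ when $U_{t_j}>L$. Hence $U_{t_n}a_1^{N_n-n}(1+b_1)^{-N_n}$ is a supermartingale. Since $U_{t_n}\ge1$, Markov's inequality gives $\mathbb P(N_n\le cn)\le C\big(a_1^{1-c}(1+b_1)^c\big)^n$. It remains to take $c$ small. ∎

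### 2.3. Stability and invertibility

For a matrix $A$ with singular values $\sigma_1\ge\dots\ge\sigma_k$, set
$$
\mathcal V(A)=\max_{1\le j\le k}|\wedge^jA|=\max_{1\le j\le k}\sigma_1\cdots\sigma_j .
$$

**Definition 1.** Let $q\ge1$. A parameter $\theta$ is *$q$-stable* if, for some $m$,
$$
\sup_{x\in\mathcal X}\mathbb E_{x,\theta}\,|J_m(x,\theta,Y_{1:m})|^q<1 .
$$
It is *volume-stable* if the same holds with $\mathcal V(J_m)$ in place of $|J_m|^q$.

The supremum is outside the expectation, and the data are generated by $(x,\theta)$ itself. The definition therefore does not involve $\theta_0$.

These conditions improve themselves under (RG). All moments of $|J_m|$ are bounded in $x$, so by Hölder's inequality the strict inequality survives a small increase of the exponent. Moreover $|\cdot|$ and $\mathcal V$ are submultiplicative. The Markov property then gives, in the two cases respectively and for some $\epsilon>0$,
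$$
\sup_x\mathbb E_{x,\theta}|J_m|^{q+\epsilon}\le Cr^m,\qquad \sup_x\mathbb E_{x,\theta}\mathcal V(J_m)^{1+\epsilon}\le Cr^m\qquad(m\ge1).\tag{5}
$$

**Remark 1.** Volume-stability implies 1-stability, and the two coincide when $k=1$. If $\partial_x\phi$ has rank at most two, then $\mathcal V(J_m)\le|J_m|+|J_m|^2$, so 2-stability implies volume-stability.

The next bound controls all filters with a parameter close to $\theta_0$ at once. For $\delta\in[0,1]$, put
$$
\Delta_t(\delta)=\sup\{|\hat X_t(x,\theta)-X_t|:\ x\in K,\ \theta\in\Theta,\ |\theta-\theta_0|\le\delta\}.
$$

**Proposition 1.** *Assume* (RG), (DR), (RS) *and that $\theta_0$ is $q$-stable. Then*
$$
\mathbb E\,(\Delta_t(\delta)\wedge1)^q\le C\big(r^t+\delta^q\log(e/\delta)\big),
$$
*where the last term is zero for $\delta=0$.*

*Proof.* It suffices to treat small $\delta$. Write $\Delta_t=\Delta_t(\delta)$. By (5), choose $m_0$ with $\sup_x\mathbb E_{x,\theta_0}|J_{m_0}|^q\le8^{-q}$. If $\Delta_t\le\eta$ and $\delta\le\eta\le1/2$, Taylor's formula at $(X_t,\theta_0)$ gives
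$$
\Delta_{t+m_0}\le(|J_{m_0}|+2\eta H_{m_0})\Delta_t+2H_{m_0}\delta .
$$
By (RG), we can fix $\eta$ so that the coefficient of $\Delta_t$ has conditional $L^q$ norm at most $1/4$. Put $V_t=(\Delta_t\wedge\eta)^q$. Then
$$
\mathbb E[V_{t+m_0}\mid\mathcal F_{t-1}]\le\tfrac12V_t+C\delta^q\quad\text{on }\{\Delta_t\le\eta\}.
$$
On $\{\Delta_t>\eta\}$ we trivially have $V_{t+m_0}\le V_t$.

Take $L$ from Lemma 1. By (RS) and continuity, there are a multiple $m$ of $m_0$, a number $\delta_0>0$ and a nonempty open set $O\subset\mathcal Y^m$ such that
$$
\operatorname{diam}\{\Phi_m(x,\theta,\mathbf y):x\in K_L,\ \theta\in\Theta,\ |\theta-\theta_0|\le\delta_0\}<\eta/2\qquad(\mathbf y\in O).
$$
The function $x\mapsto\mathbb P_{x,\theta_0}(O)$ is positive, and it is continuous by Scheffé's lemma. It is thus bounded below on $K_L$. Hence, for $\delta\le\delta_0$, on $\{\Delta_t>\eta,\ U_t\le L\}$ we have $V_{t+m}\le V_t/2$ with conditional probability bounded below.

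Combining these cases, there is $\gamma\in(0,1)$ such that
$$
\mathbb E[V_{t+m}\mid\mathcal F_{t-1}]\le\gamma^{\mathbf 1\{U_t\le L\}}V_t+C\delta^q .
$$
Fix $n\le(t-1)/m$ and use the notation of Lemma 1 with $t_n=t$. The weights $w_j=\gamma^{(cn-N_j)_+}$ are at most one. Moreover $w_{j+1}$ is $\mathcal F_{t_j-1}$-measurable, and $w_{j+1}\gamma^{\mathbf 1\{U_{t_j}\le L\}}\le w_j$. Therefore
$$
\mathbb E[w_{j+1}V_{t_{j+1}}]\le\mathbb E[w_jV_{t_j}]+C\delta^q .
$$
Since $w_n=1$ when $N_n>cn$, we obtain
$$
\mathbb EV_t\le\gamma^{cn}+Cn\delta^q+\mathbb P(N_n\le cn)\le C(r^n+n\delta^q).
$$
Take for $n$ the smaller of $\lfloor(t-1)/m\rfloor$ and $\lceil q\log\delta/\log r\rceil$. ∎

**Theorem 1.** *Assume* (RG), (DR), (RS) *and that $\theta_0$ is 1-stable. Almost surely, $\sup_{x\in K}|\hat X_t(x,\theta_0)-X_t|\to0$ exponentially fast, and*
$$
\sup_n\sup_{x\in K}\Big|\log\frac{p_n(Y_{1:n}\mid x,\theta_0)}{p_n(Y_{1:n}\mid x_1,\theta_0)}\Big|<\infty.\tag{6}
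$$
*Moreover, model* (1) *has a unique stationary law, and this law is ergodic.*

*Proof.* Proposition 1 with $\delta=0$ and the Borel–Cantelli lemma give the exponential convergence. The left side of (6) is at most $\sum_tW_t\Delta_t(0)$. This sum is finite because $W_t=o(t)$ almost surely.

The chain $(X_t)$ is Feller by Scheffé's lemma and tight by (DR), so it has an invariant law. Let $\mu,\mu'$ be ergodic invariant laws, and let $f$ be bounded and Lipschitz. By the ergodic theorem, there are initial states $x_1$ and $x$ from which the time averages of $f$ converge almost surely to $\mu(f)$ and $\mu'(f)$ respectively.

Take $K=\{x_1,x\}$. By (6), the likelihood ratio has a positive limit, so $\mathbb P_{x_1,\theta_0}\ll\mathbb P_{x,\theta_0}$. Under $\mathbb P_{x_1,\theta_0}$, the averages of $f(\hat X_t(x,\theta_0))$ thus converge to $\mu'(f)$. They also converge to $\mu(f)$, because the two filters merge. Hence $\mu=\mu'$. The Markov chain $(X_t,Y_t)$ then has a unique invariant law, so its stationary version is ergodic. ∎

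## 3. Statistical inference

Let $\theta\mapsto x(\theta)\in\mathcal X$ be any continuous choice of initial value, and take $K\supset x(\Theta)$. Define
$$
\mathcal L_n(\theta)=\log p_n(Y_{1:n}\mid x(\theta),\theta),
$$
and let $\hat\theta_n$ be any measurable maximiser of $\mathcal L_n$ over $\Theta$.

### 3.1. Strong consistency

We use the following identifiability and stability assumptions.

**(ID)** If $\mathbb P_{x,\theta}=\mathbb P_{x',\theta_0}$ for some $x,x'\in\mathcal X$ and $\theta\in\Theta$, then $\theta=\theta_0$.

**(VS)** Every $\theta\in\Theta$ is volume-stable.

**Theorem 2.** *Assume* (RG), (DR), (ID) *and* (VS). *For every $\delta>0$, almost surely,*
$$
\limsup_{n\to\infty}\frac1n\log\ \sup_{x\in K,\ \theta\in\Theta,\ |\theta-\theta_0|\ge\delta}\ \frac{p_n(Y_{1:n}\mid x,\theta)}{p_n(Y_{1:n}\mid x_1,\theta_0)}<0.\tag{7}
$$
*If* (RS) *also holds, then $\hat\theta_n\to\theta_0$ almost surely, for every $x_1$ and hence under the stationary law.*

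*Proof.* The last claim follows from (6) and (7). By compactness, it suffices to prove (7) with $\theta$ restricted to a small ball around a given $\theta_*\in\Theta\setminus\{\theta_0\}$. We cover the corresponding filter trajectories by a branching family of grid points, and show that the likelihoods decay faster than the family grows.

By (5), there is $s\in(0,1)$ such that
$$
v_m:=\sup_x\big(\mathbb E_{x,\theta_*}\mathcal V(J_m)^{1/s}\big)^s\longrightarrow0 .
$$

*Step 1: affinities.* Define
$$
\mathcal A_m(x,x')=\int p_m(\mathbf y\mid x,\theta_*)^s\,p_m(\mathbf y\mid x',\theta_0)^{1-s}\,d\mathbf y .
$$
By Hölder's inequality, $\mathcal A_m\le1$ and $\mathcal A_m$ is nonincreasing in $m$. It is continuous by Scheffé's lemma. We claim that $\mathcal A_m\to0$ uniformly on compact sets. By Dini's theorem, pointwise convergence is enough.

Fix $x,x'$. Apply Lemma 1 under $\mathbb P_{x',\theta_0}$ with the compact set $\{x,x'\}$, and call its constants $L',c'$. By (ID), the increasing open sets $\{\mathcal A_m<1\}$ cover $K_{L'}\times K_{L'}$. Hence $\mathcal A_{m'}\le\gamma<1$ on this set for some $m'$.

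Let $\Lambda_n$ be the likelihood ratio of $\mathbb P_{x,\theta_*}$ to $\mathbb P_{x',\theta_0}$ after $n$ blocks of length $m'$. Then $\Lambda_n^s\gamma^{-N_n}$ is a supermartingale and $\mathbb E\Lambda_n=1$. Thus
$$
\mathcal A_{nm'}(x,x')=\mathbb E\Lambda_n^s\le\gamma^{c'n}+\mathbb P(N_n\le c'n)^{1-s}\longrightarrow0 .
$$

*Step 2: one block.* Let $\eta\le1/2$, and let $\mathcal G$ be a maximal $\eta$-separated subset of $\mathcal X$. For $g\in\mathcal G$, set
$$
\begin{aligned}
B_g&=\{(x,\theta)\in\mathcal Z:|x-g|\le\eta,\ |\theta-\theta_*|\le\eta^2\},\\
p^*(\mathbf y\mid g)&=\sup_{z\in B_g}p_m(\mathbf y\mid z),\\
\mathcal N(g,\mathbf y)&=\{g'\in\mathcal G:\operatorname{dist}(g',\Phi_m(B_g,\mathbf y))\le\eta\}.
\end{aligned}
$$
In the next two bounds, $J_m$, $H_m$, $p_m$ and $\bar p_m$ are evaluated at $(g,\theta_*)$.

By Taylor's formula, $\Phi_m(B_g,\mathbf y)$ lies within $3\eta^2H_m$ of an ellipsoid with semi-axes $\eta\sigma_i(J_m)$. The open balls of radius $\eta/2$ around the points of $\mathcal N(g,\mathbf y)$ are disjoint, and they lie in a box with half-sides $\eta(\sigma_i+2+3\eta H_m)$. Comparing volumes and using $\sigma_i\le H_m$, we get
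$$
\#\mathcal N(g,\mathbf y)\le C_k\big(1+\mathcal V(J_m)+\eta H_m^k\big),
$$
where $C_k\ge1$ depends only on $k$. The mean value theorem gives $p^*\le p_m+2\eta H_m\bar p_m$.

We now use $(u+u')^s\le u^s+u'^s$, Hölder's inequality and (RG). For all $g\in\mathcal G$ and $x'\in\mathcal X$, they yield
$$
\Gamma(g,x'):=\int\#\mathcal N(g,\mathbf y)\,p^*(\mathbf y\mid g)^s\,p_m(\mathbf y\mid x',\theta_0)^{1-s}d\mathbf y
\le C_k\big(\mathcal A_m(g,x')+v_m\big)+C(m)\eta^s .
$$
Take $L,c$ from Lemma 1 for the original $K$ and $x_1$. They do not depend on $m$. Choose $\epsilon\in(0,1)$ with $2C_k\epsilon^c<1$. By Step 1, we can choose first $m$ large and then $\eta$ small so that
$$
\Gamma\le2C_k\ \text{ everywhere},\qquad \Gamma(g,x')\le\epsilon\ \text{ for }g,x'\in K_{L+1}.\tag{8}
$$

*Step 3: many blocks.* Put $t_j=jm+1$ and $\mathbf Y_j=(Y_{t_j},\dots,Y_{t_{j+1}-1})$. Call $(g_0,\dots,g_n)\in\mathcal G^{n+1}$ a *chain* if $|g_j|\le U_{t_j}+1$ for $j\le n$, and $g_{j+1}\in\mathcal N(g_j,\mathbf Y_j)$ for $j<n$. Define
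$$
M_n=\sum_{\text{chains}}\ \prod_{j<n}\Big(\frac{p^*(\mathbf Y_j\mid g_j)}{p_m(\mathbf Y_j\mid X_{t_j},\theta_0)}\Big)^s .
$$
This variable is $\mathcal F_{nm}$-measurable, and $M_0$ is a finite constant. Given $\mathcal F_{nm}$, the expected total weight of the extensions of a chain is at most its own weight times $\Gamma(g_n,X_{t_n})$. By (8), $M_n\epsilon^{-N_n}(2C_k)^{-n}$ is therefore a nonnegative supermartingale, so it is almost surely bounded. Lemma 1 gives $N_n>cn$ eventually. Hence
$$
M_n=O\big((2C_k\epsilon^c)^n\big)\quad\text{almost surely}.
$$

Now let $x\in K$ and $\theta\in\Theta$ with $|\theta-\theta_*|\le\eta^2$. Grid points nearest to the states $\hat X_{t_j}(x,\theta)$ form a chain. The $s$-th power of the likelihood ratio of $(x,\theta)$ at time $nm$ is thus at most $M_n$. Each further observation changes the log-ratio by at most $W_t(W_t+\operatorname{diam}\bar\Theta)$, which is $o(t)$ almost surely. This proves (7). ∎

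### 3.2. The first moment cannot be lowered

For a scalar state, (VS) is a first moment condition on $J_m$. One might expect a fractional moment, or a negative Lyapunov exponent, to be enough. This is false.

**Proposition 2.** *For every $s\in(0,1)$, there is a model with $k=1$ that satisfies* (RG), (DR), (RS), (ID) *and $\sup_{x\in\mathcal X,\theta\in\Theta}\mathbb E_{x,\theta}|J_1|^s<1$, and in which the MLE is almost surely inconsistent.*

*Proof.* Let $N$ be large and odd, $\mathcal Y=\{0,\dots,N\}$ and $\mathcal X=[-1,1]$. Split $\mathcal X$ into closed intervals $I_1,\dots,I_N$ of length $2/N$. The map $T(x)=\sin(N\pi x/2)$ sends each of them onto $\mathcal X$. Let $(\chi_i)$ be a smooth partition of unity with $\chi_i\ge1/3$ on $I_i$.

Take $\bar\Theta=[0,1]\times[-1,1]$, $\theta_0=(0,0)$, $\Theta=\{\theta_0\}\cup(\{1\}\times[-1,1])$ and $x(\theta)=\theta_2$. For $\theta_1=0$, let $p$ be uniform and $\phi=0$. For $\theta_1=1$ and $i\ge1$, let
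$$
p(0\mid z)=1-\epsilon,\quad \phi(z,0)=x/2,\qquad p(i\mid z)=\frac\epsilon2\Big(\frac1N+\chi_i(x)\Big),\quad\phi(z,i)=T(x).
$$
Interpolate linearly in $\theta_1$, and take $\epsilon=7/N$. The four assumptions are immediate. For large $N$,
$$
\mathbb E_{x,\theta}|J_1|^s\le2^{-s}+\epsilon(N\pi/2)^s<1 .
$$

For $\theta_1=1$ we now choose the initial value by imposing constraints successively. We keep a counter $d_t$, with $d_1=0$, such that the states reachable at time $t$ under the earlier constraints include $[-2^{-d_t},2^{-d_t}]$.

- If $Y_t=0$, increase the counter by one.
- If $Y_t\ne0$ and $d_t>0$, decrease it by one. This is allowed because $T([-u,u])\supset[-2u,2u]$ for $u\le1/2$.
- If $Y_t\ne0$ and $d_t=0$, require $\hat X_t\in I_{Y_t}$. The counter stays at zero.

A step of the third kind has likelihood at least $\epsilon/6$. The other steps have likelihood at least $\epsilon/(2N)$, and their number is at most twice the number of zeros. For large $N$ we conclude that, almost surely,
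$$
\liminf_n\frac1n\sup_{\theta_1=1}\mathcal L_n(\theta)\ge\log\frac7{6N}-\frac{2\log(N/3)}{N+1}>-\log(N+1)=\frac1n\mathcal L_n(\theta_0).\qquad∎
$$

**Remark 2.** With $\epsilon<1/(\pi N)$, the same model satisfies (VS), so its MLE is consistent. Yet on the observed data, the filter with $\theta_1=1$ maps $\mathcal X$ onto $\mathcal X$ at infinitely many times. Theorem 2 thus covers parameter sets on which invertibility fails.

### 3.3. Asymptotic normality and forecasting

Here $(X_t,Y_t)_{t\in\mathbb Z}$ is the stationary solution, and $\mathcal F_t=\sigma(X_{u+1},Y_u:u\le t)$. A subscript $t$ on $\phi$ or $\ell$ means evaluation at $(X_t,\theta_0,Y_t)$. Put $A_t=\partial_x\phi_t$.

Suppose that $\theta_0$ is 2-stable. By (5), it is $q$-stable for some $q>2$. For $\mathcal F_t$-measurable $\zeta$ and $1\le u\le q$, conditioning on $\mathcal F_t$ gives
$$
\big\|\,|A_{t+j}\cdots A_{t+1}|\,\zeta\,\big\|_u\le Cr^j\|\zeta\|_u.\tag{9}
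$$
For $v\in\mathbb R^d$, consider the recursions
$$
G_{t+1}=A_tG_t+\partial_\theta\phi_t,\qquad Q_{t+1}(v)=A_tQ_t(v)+D^2\phi_t[\tilde v_t,\tilde v_t],\qquad\tilde v_t=(G_tv,v).
$$
By (9) and (RG), they have stationary $\mathcal F_{t-1}$-measurable solutions $G_t\in L^q$ and $Q_t\in L^{q/2}$. Define the score $\dot\ell_t$ and the symmetric Hessian $\ddot\ell_t$ by
$$
v^\top\dot\ell_t=D\ell_t\,\tilde v_t,\qquad v^\top\ddot\ell_tv=\partial_x\ell_t\,Q_t(v)+D^2\ell_t[\tilde v_t,\tilde v_t].
$$
Condition (RG) lets us differentiate $\int p(y\mid z)\,dy=1$ twice. It follows that $(\dot\ell_t)$ is a square integrable martingale difference sequence, and that
$$
\mathbf I:=\mathbb E\,\dot\ell_t\dot\ell_t^\top=-\mathbb E\,\ddot\ell_t .
$$

**Theorem 3.** *Assume* (RG), (DR), (RS), (ID) *and* (VS). *Suppose that $\theta_0$ is 2-stable and interior to $\Theta$, and that $\mathbf I$ is nonsingular. Then*
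$$
\sqrt n(\hat\theta_n-\theta_0)\xrightarrow{d}\mathcal N(0,\mathbf I^{-1}),\qquad \hat X_{n+1}(x(\hat\theta_n),\hat\theta_n)-X_{n+1}=O_P(n^{-1/2}).
$$

*Proof.* We first work conditionally on $\mathcal F_0$. Then $X_1$, $G_1$ and $Q_1$ are fixed, and constants may depend on them.

Let $\delta>0$ be small. For $|v|\le\delta$, put
$$
E_t(v)=\hat X_t(x(\theta_0+v),\theta_0+v)-X_t,\qquad R_t=E_t-G_tv,\qquad R'_t=R_t-\tfrac12Q_t(v).
$$
Put also $B_t=\Delta_t(\delta)+\delta(1+|G_t|)$ and $\delta_*=\delta\log(e/\delta)$. Choose $a\in(0,1)$ and $q'$ with $2+2a<q'<q$. Since $\Delta_t\le W_t(\Delta_t\wedge1)$, Proposition 1 and Hölder's inequality give
$$
\|B_t\|_{q'}\le C(r^t+\delta_*).
$$

Expand $\phi$ at $(X_t,\theta_0)$ with the increment $w=(E_t,v)$, for which $|w|\le B_t$. The first and second order remainders are at most $CW_t\min(|w|,|w|^2)$ and $CW_t\min(|w|^2,|w|^3)$. Moreover $w-\tilde v_t=(R_t,0)$. Uniformly in $|v|\le\delta$, we therefore have
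$$
R_{t+1}=A_tR_t+O(W_tB_t^{1+a}),\qquad R'_{t+1}=A_tR'_t+O\big(W_tB_t^{2+a}+W_tB_t|R_t|\big).
$$
Solve these two recursions in turn, using (9) and Hölder's inequality. This gives
$$
\big\|\sup_v|R_t|\big\|_2\le C(r^t+\delta_*^{1+a}),\qquad\mathbb E\sup_v|R'_t|\le C(r^t+\delta_*^{2+a}).\tag{10}
$$
The same expansion applied to $\ell$ shows that
$$
\rho_t(v):=\ell(X_t+E_t,\theta_0+v,Y_t)-\ell_t-v^\top\dot\ell_t-\tfrac12v^\top\ddot\ell_tv
$$
equals $\partial_x\ell_t\,R'_t+O(W_tB_t^{2+a}+W_tB_t|R_t|)$. The variable $R'_t$ is $\mathcal F_{t-1}$-measurable, and $\mathbb E[|\partial_x\ell_t|\mid\mathcal F_{t-1}]\le C$. Hence
$$
\mathbb E\sup_{|v|\le\delta}|\rho_t(v)|\le C(r^t+\delta^{2+a/2}).\tag{11}
$$

Let $\xi_n=n^{-1/2}\sum_{t\le n}\dot\ell_t$ and $\mathbf I_n=-n^{-1}\sum_{t\le n}\ddot\ell_t$. Then
$$
\mathcal L_n(\theta_0+v)-\mathcal L_n(\theta_0)=\sqrt n\,v^\top\xi_n-\tfrac n2v^\top\mathbf I_nv+\sum_{t\le n}\big(\rho_t(v)-\rho_t(0)\big).\tag{12}
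$$
Denote by $\mathcal R_n(\delta)$ the supremum of the absolute value of the last sum over $|v|\le\delta$. We draw two consequences from (11).

First, $\mathcal R_n(T/\sqrt n)\to0$ in probability for each $T$. Indeed, every fixed term tends to zero by continuity, and the terms with $t>t_0$ contribute at most $Cr^{t_0}+o(1)$ in mean.

Second, put $\delta_j=2^j/\sqrt n$. For $\epsilon>0$ and small $\delta'$, Markov's inequality gives
$$
\mathbb P\big(\mathcal R_n(\delta_j)>\epsilon n\delta_j^2\text{ for some }j\ge j_0\text{ with }\delta_j\le\delta'\big)\le C\epsilon^{-1}\big(4^{-j_0}+\delta'^{\,a/2}\big).
$$
This probability tends to zero, uniformly in $n$, as $j_0\to\infty$ and $\delta'\to0$. By dominated convergence, both conclusions also hold without conditioning on $\mathcal F_0$.

The ergodic theorem gives $\mathbf I_n\to\mathbf I$. The central limit theorem for stationary ergodic martingale differences gives $\xi_n\xrightarrow{d}\mathcal N(0,\mathbf I)$. Let $\epsilon$ be small compared with the least eigenvalue of $\mathbf I$. By the second conclusion, with probability close to one, (12) is negative on every shell $\delta_j/2<|v|\le\delta_j$ with $j\ge j_0$ and $\delta_j\le\delta'$. Since $\hat\theta_n$ is consistent, we get $\hat\theta_n-\theta_0=O_P(n^{-1/2})$.

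The first conclusion and (12) now give $\sqrt n(\hat\theta_n-\theta_0)=\mathbf I^{-1}\xi_n+o_P(1)$. The bound on the forecast follows from $E_{n+1}=G_{n+1}v+R_{n+1}$ and (10). ∎

## 4. Applications to score-driven and regime-switching models

### 4.1. Score-driven location and scale models

We allow any number $k$ of components:
$$
Y_t=\lambda_t+\varepsilon_t,\qquad\lambda_t=\omega+\sum_{i=1}^kX_{t,i},\qquad X_{t+1,i}=\varphi_iX_{t,i}+\kappa_i\psi_\tau(Y_t-\lambda_t).
$$
The $\varepsilon_t$ are i.i.d. with density $f_\tau$, in one of two families.

- **Student-t location.** Here $\tau=(\nu,\sigma)\in(0,\infty)^2$, $f_\tau(u)\propto(1+u^2/(\nu\sigma^2))^{-(\nu+1)/2}$, and $\psi_\tau$ is as in (2).
- **Beta-t-EGARCH.** The return is $e^{\lambda_t}$ times a Student variable, and $Y_t$ is the logarithm of its absolute value. Passing to $Y_t$ changes the likelihood by a factor free of $\theta$. Here $\tau=\nu>0$ and
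$$
f_\tau(u)\propto e^u(1+e^{2u}/\nu)^{-(\nu+1)/2},\qquad\psi_\tau(u)=\frac{(\nu+1)e^{2u}}{\nu+e^{2u}}-1 .
$$

Under the law of $\theta=(\omega,\varphi,\kappa,\tau)$, the Jacobians are independent copies of
$$
A=\operatorname{diag}(\varphi)-\psi'_\tau(\varepsilon_1)\,\kappa\mathbf 1^\top .
$$
Let $\mathcal H$ be the set of parameters such that $-1<\varphi_1\le\dots\le\varphi_k<1$ and $\mathbb E_\theta[A\otimes A]$ has spectral radius less than one. For $k=1$, this is Harvey's region $\{|\varphi|<1,\ b<1\}$.

**Theorem 4.** *Let $\Theta$ be any compact subset of $\mathcal H$, and let $\theta_0$ be an interior point of $\Theta$ with all $\kappa_i\neq0$. Then the filter at $\theta_0$ is invertible, $\hat\theta_n\to\theta_0$ almost surely, $\mathbf I$ is nonsingular, and the conclusions of Theorem 3 hold.*

*Conversely, if $k=1$ and $b\ge1$, the Fisher information on $\kappa$ carried by the $t$-th observation tends to infinity.*

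*Proof. Regularity.* Let $\bar\Theta$ be a box containing $\Theta$ on which $|\varphi_i|<1$ and $\tau$ is positive. The function $\psi_\tau$ and its derivatives in $(u,\tau)$ are bounded. A large cube is therefore invariant, and we take it as $\mathcal X$.

In the first family, the derivatives of $\log f_\tau$ are $O(\log(2+|u|))$ and $f_\tau(u)\le C(1+|u|)^{-1-c}$ for some $c>0$. In the second, they are $O(1+|u|)$ and $f_\tau(u)\le Ce^{-c|u|}$. These bounds are uniform in $\tau$ and survive bounded shifts of $u$. They give (RG) and (DR).

Since $\psi_\tau$ has a limit at $+\infty$, letting all letters of a word tend to $+\infty$ makes $\Phi_m$ converge uniformly to $\operatorname{diag}(\varphi)^mx$ plus a constant. This gives (RS).

*Stability.* Fix $\theta\in\mathcal H$. The Euclidean norm defined by $|w|_*^2=\sum_{m\ge0}\mathbb E_\theta|J_mw|^2$ is finite. It satisfies $\mathbb E_\theta|Aw|_*^2\le\gamma|w|_*^2$ for some $\gamma<1$. If $\mathbf 1^\top w=0$, then $Aw$ is not random, so $|Aw|_*\le|w|_*$.

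Every decomposable $j$-vector can be written $\mathbf w=w_1\wedge\dots\wedge w_j$, where the $w_i$ are orthogonal for this norm and $\mathbf 1^\top w_i=0$ for $i\ge2$. Hadamard's inequality gives
$$
\mathbb E_\theta|(\wedge^jA)\mathbf w|_*^2\le\mathbb E_\theta|Aw_1|_*^2\prod_{i\ge2}|w_i|_*^2\le\gamma|\mathbf w|_*^2 .
$$
Images of decomposable vectors are decomposable, so this inequality can be iterated. Summing over a basis of decomposable vectors gives $\mathbb E_\theta|\wedge^jJ_m|^2\le C\gamma^m$. Thus $\theta$ is both 2-stable and volume-stable.

*Identifiability.* Suppose that $\mathbb P_{x,\theta}=\mathbb P_{x',\theta_0}$. The conditional densities agree after every word, so the two models have the same $\tau$ and the same $\lambda_t$. They then have the same $u_t=\psi_\tau(y_t-\lambda_t)$, and each $u_t$ can be varied freely in an interval. In the identity
$$
\lambda_{t+1}=\omega+\sum_i\varphi_i^tx_i+\sum_{j=0}^{t-1}\Big(\sum_i\kappa_i\varphi_i^j\Big)u_{t-j},
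$$
the coefficients of the $u_{t-j}$ determine the signed measure $\sum_i\kappa_i\delta_{\varphi_i}$. At $\theta_0$ this measure has $k$ distinct atoms, so $\kappa$ and $\varphi$ are determined. Letting $t\to\infty$ in the constant term determines $\omega$.

*Nonsingularity.* Suppose that $v^\top\dot\ell_t=0$ almost surely, and put $\dot\lambda_t=v_\omega+\mathbf 1^\top G_tv$. The partial derivatives of $\log f_\tau$ in $u$ and $\tau$ are linearly independent. Indeed, only the $\nu$-derivative is unbounded, and in the first family the other two have opposite parity. Hence $v_\tau=0$ and $\dot\lambda_t=0$. The recursion for $G_tv$ then yields
$$
0=v_\omega+\sum_{j\ge0}c_j\psi_\tau(\varepsilon_{t-j}),\qquad
\sum_{j\ge0}\frac{c_j}{w^{j+1}}=\sum_i\Big(\frac{v_{\kappa_i}}{w-\varphi_i}+\frac{\kappa_iv_{\varphi_i}}{(w-\varphi_i)^2}\Big)\quad(|w|>1).
$$
Taking variances shows that all $c_j$ vanish. Uniqueness of partial fractions gives $v=0$. Theorems 1–3 now apply.

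*Converse.* Let $k=1$ and fix the initial state. The derivative $G_t=\partial_\kappa X_t$ satisfies $G_1=0$ and $G_{t+1}=A_tG_t+\psi_\tau(\varepsilon_t)$. Since $\mathbb E\psi_\tau(\varepsilon_t)=0$, we get $\mathbb EG_t=0$ and
$$
\mathbb EG_{t+1}^2=b\,\mathbb EG_t^2+\mathbb E\psi_\tau(\varepsilon_1)^2 .
$$
The information in question is a fixed positive multiple of $\mathbb EG_t^2$, which diverges when $b\ge1$. ∎

In model (2) one has $\mathbb E\psi'(\varepsilon_1)=\nu/(\nu+3)$ and $\mathbb E\psi'(\varepsilon_1)^2<1$. For $\nu\ge3$ and $0<\kappa\le1$, this gives $b<1$ at $\varphi=0$ and at $\varphi=1$. Convexity in $\varphi$ then gives the range stated in the Introduction.

### 4.2. Gray's regime-switching GARCH model

Consider (3), with transition matrix $P=(p_{ij})$. The parameter consists of $\omega_j,\alpha_j>0$ and $\beta_j,p_{jj}\in(0,1)$ for $j=1,2$. Write $f(\cdot\,;h)$ for the $\mathcal N(0,h)$ density. The conditional density of $Y_t$ is $\sum_i\pi_{t,i}f(\cdot\,;h_{t,i})$, and
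$$
\pi_{t+1}=q_tP,\qquad q_{t,i}=\frac{\pi_{t,i}f(Y_t;h_{t,i})}{\sum_j\pi_{t,j}f(Y_t;h_{t,j})}.
$$
We use the state $x=(\log h_1,\log h_2,\pi_1)$, a box $\bar\Theta$ of admissible parameters, and
$$
\mathcal X=\{h_i\ge1/C_0,\ \ h_i/h_j\le C_0,\ \ \pi_i\ge1/C_0\ \text{ for all }i,j\}.
$$
For large $C_0$, this convex set contains the initial values and every state obtained after one update.

Put $\underline h=\min_j\omega_j/(1-\beta_j)$ and
$$
\mu=\min_j\frac{\alpha_j}{\beta_j},\qquad R=\max_{i,j}\max\Big\{\frac{\alpha_i}{\alpha_j},\ \frac{\beta_i}{\beta_j},\ \frac{\omega_i+\beta_i\underline h}{\omega_j+\beta_j\underline h}\Big\}.
$$
With $Z\sim\mathcal N(0,1)$, our condition is the following.

**(GC)** $\displaystyle\ \varrho(R):=\Big(1+\frac{3(R-1)^2}{8R}\Big)\,\mathbb E\Big(1+\frac{\mu Z^2}{R}\Big)^{-2}<1.$

**Proposition 3.** *A parameter satisfying* (GC) *is 2-stable, whatever its transition probabilities.*

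*Proof.* Choose $R'>R$ with $\varrho(R')<1$. For any data,
$$
(\underline h-h_{t+1})_+\le(\max_j\beta_j)(\underline h-h_t)_+ .
$$
Hence $h_{t,i}/h_{t,j}\le R'$ after a number of steps that depends neither on the data nor on the initial state. By (RG), proved in the Appendix, these first steps contribute a bounded factor to $\mathbb E_{x,\theta}|J_m|^2$. We may thus consider only states with $h_i/h_j\le R'$.

Measure a tangent vector $(\dot h_1,\dot h_2,\dot\pi)$, where $\dot\pi_1+\dot\pi_2=0$, by the Fisher information of the pair $(S,Y)$. The score of this pair and its variance are
$$
\zeta=\frac{\dot\pi_S}{\pi_S}+\frac{\dot h_S}{2h_S}\Big(\frac{Y^2}{h_S}-1\Big),\qquad
F=\mathbb E\zeta^2=\frac{\dot\pi_1^2}{\pi_1\pi_2}+\frac12\sum_i\pi_i\frac{\dot h_i^2}{h_i^2}.
$$
On $\mathcal X$, the form $F$ is uniformly equivalent to the squared Euclidean norm of $\dot x$. With $\bar\zeta=\mathbb E[\zeta\mid Y]$, it splits into an observed and a hidden part:
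$$
F=\mathbb E\bar\zeta^2+\mathbb E\operatorname{Var}(\zeta\mid Y).
$$
Mark updated quantities by $+$. We bound the two terms of $F^+$ by these two parts.

Bayes' formula gives $\dot q_i=q_i(\zeta(i,Y)-\bar\zeta)$, so $\dot q_1^2/(q_1q_2)=\operatorname{Var}(\zeta\mid Y)$. Put $\lambda=\det P\in(-1,1)$. Then $\dot\pi_1^+=\lambda\dot q_1$ and
$$
\pi_1^+\pi_2^+\ge(p_{11}p_{22}+p_{12}p_{21})q_1q_2\ge|\lambda|q_1q_2 .
$$
The first term of $F^+$ is therefore at most $|\lambda|\operatorname{Var}(\zeta\mid Y)$.

The new variances depend on the old state only through $h=\mathbb EY^2$. Its derivative is $\dot h=\mathbb E[(Y^2-h)\bar\zeta]$, so $\dot h^2\le\operatorname{Var}(Y^2)\,\mathbb E\bar\zeta^2$. Since $h^2\ge4\pi_1\pi_2h_1h_2$,
$$
\operatorname{Var}(Y^2)=2h^2+3\pi_1\pi_2(h_1-h_2)^2\le2h^2\Big(1+\frac{3(R'-1)^2}{8R'}\Big).
$$
Finally, $\dot h_j^+=\beta_j\dot h$ and
$$
h_j^+\ge\beta_j(h+\mu Y^2)\ge\beta_jh(1+\mu Z^2/R').
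$$
The second term of $F^+$ thus has mean at most $\varrho(R')\,\mathbb E\bar\zeta^2$.

Altogether, $\mathbb EF^+\le\max\{|\lambda|,\varrho(R')\}\,F$. Iterating, and summing over a basis of tangent vectors, gives $\sup_x\mathbb E_{x,\theta}|J_m|^2\to0$. ∎

**Theorem 5.** *Let $\Theta$ be a compact set of parameters that satisfy* (GC)*, or more generally are 2-stable. Suppose that at $\theta_0\in\Theta$,*
$$
\mathbb E\log\max_j(\alpha_jZ^2+\beta_j)<0.\tag{13}
$$
*Then* (3) *has a unique stationary law. This law is ergodic, and the filter at $\theta_0$ forgets its initial value exponentially fast, almost surely.*

*Suppose also that the two triples $(\omega_j,\alpha_j,\beta_j)$ of $\theta_0$ differ, and that exchanging the regime labels takes $\theta_0$ out of $\Theta$. Then $\hat\theta_n\to\theta_0$ almost surely. If $\theta_0$ is interior to $\Theta$, then $\mathbf I$ is nonsingular and the conclusions of Theorem 3 hold.*

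*Proof.* The update depends on $x$ only through $(h,q_1)$, so $\partial_x\phi$ has rank at most two. Proposition 3 and Remark 1 give (VS). The remaining hypotheses of Theorems 1–3 are verified in the Appendix. ∎

For example, take $(\omega_1,\alpha_1,\beta_1)=(1,0.1,0.8)$ and $(\omega_2,\alpha_2,\beta_2)=(3,0.15,0.8)$. As separate GARCH models, the regimes have variances 10 and 60. Here $R=3/2$ and $\mu=1/8$. The inequality $(1+u)^{-2}\le1-2u+3u^2$ gives $\varrho(R)\le\frac{17}{16}\cdot\frac{43}{48}<1$, and (13) follows from Jensen's inequality. The theorem applies however persistent the regimes are.

## Appendix: regularity and identifiability in Gray's model

**One-step bounds.** On $\mathcal X$, the quantities $h_1$, $h_2$ and $h$ are comparable and bounded below. The derivatives of $\log h_j^+$ in $z$ are bounded, and those of $\log(\pi_if(y;h_i))$ are $O(1+y^2/h)$. Both $\ell$ and $q_1$ are smooth functions of the latter two logarithms, with bounded derivatives. Hence the derivatives of $\phi$ and $\ell$ of orders one to three are at most $C(1+y^2/h)^3$. Also,
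$$
p(y\mid z)\le Ch^{-1/2}e^{-y^2/(Ch)}.
$$

**Condition (RG).** Uniformly on $\mathcal Z$, the variance $h_{t+1}$ is comparable to $1+y_t^2+h_t$. If $|z'-z|\le1$, then $h_t(z')/h_t(z)\in[C^{-t},C^t]$ for every word. With $h_t=h_t(z)$ and constants depending on $m$ and $q$, the chain rule gives
$$
H_m^q\,\bar p_m\le\prod_{t=1}^mC(1+y_t^2/h_t)^Ch_t^{-1/2}e^{-y_t^2/(Ch_t)} .
$$
Since $h_t$ depends only on earlier letters, integrating successively in $y_m,\dots,y_1$ gives a bound independent of $z$.

**Condition (DR).** By (13), there is $s\in(0,1)$ with $\gamma=\mathbb E\max_j(\alpha_jZ^2+\beta_j)^s<1$. For the true variances, $M_t=\max_ih_{t,i}$ therefore satisfies
$$
\mathbb E[M_{t+1}^s\mid\mathcal F_{t-1}]\le\gamma M_t^s+C .
$$
The variances of all filters are bounded by the solution of $\bar h_{t+1}=C(1+Y_t^2)+\bar\beta\bar h_t$ with $\bar h_1=C$. Here $\bar\beta<1$ bounds the $\beta_j$ on $\Theta$. Moreover,
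$$
\mathbb E[\bar h_{t+1}^s\mid\mathcal F_{t-1}]\le\bar\beta^s\bar h_t^s+C(1+M_t^s).
$$
Part 1 of (DR) thus holds with $U_t=C_1(1+\bar h_t^s+C_2M_t^s)$, for large $C_1$ and $C_2$.

For part 2, note first that $\operatorname{diam}\mathcal C_t\le C(1+\log^+\bar h_t)$. This has bounded moments of all orders, because $\sup_t\mathbb E\bar h_t^s<\infty$. It remains to bound $Y_t^2/\hat h_t$, where $\hat h_t$ is the smallest variance of any filter.

Fix an integer $l$. For $t>l$, the variance recursion gives $\hat h_t\ge C_l^{-1}\max_{1\le j\le l}Y_{t-j}^2$. The true process satisfies $h_{u+1}\le Ch_u(1+Z_u^2)$, and $Y_u^2$ is comparable to $h_uZ_u^2$. Hence
$$
\frac{Y_t^2}{\hat h_t}\le C_l\,\frac{\prod_{j=0}^l(1+Z_{t-j}^2)}{\max_{1\le j\le l}Z_{t-j}^2}.
$$
The right side has finite moments of every order below $l/2$. For $t\le l$, the variable $Y_t$ has all moments and $\hat h_t\ge1/C_0$. Since $l$ is arbitrary, part 2 follows.

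**Condition (RS).** All estimates below are uniform over initial states in a compact set, as $M\to\infty$.

If $\alpha_1\ne\alpha_2$, use the word $(0,\dots,0,\sqrt M,M)$. Before the last letter, $h_j=\alpha_jM+O(1)$. The last posterior therefore tends to the point mass on the regime with the larger $\alpha_j$. The final log-variances are $\log(\alpha_jM^2)+o(1)$. The diameter of the image thus tends to zero.

If $\alpha_1=\alpha_2=\alpha$, take $y_t^2=M^{a_t}$ with $a_t=\sqrt t$. By induction, $h_{t+1,j}=\alpha M^{a_t}+O(M^{a_{t-1}})$. For $t\ge1$, the log-ratio of the two regime densities at time $t+1$ is $O(M^{a_{t+1}-2a_t+a_{t-1}})$. It tends to zero by strict concavity of the square root. The limiting diameter of the image is then at most $|\det P|^{m-1}$, which is small for large $m$.

**Condition (ID).** Assume now that the two triples of $\theta_0$ differ. We use two facts, valid from any initial state.

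(a) For $t\ge2$, as the word varies, $(y_t^2,h_t)$ fills a set with interior points. Indeed, $h_t$ is continuous and unbounded in $y_{t-1}$.

(b) At $\theta_0$ and for $t\ge3$, we have $h_{t,1}\ne h_{t,2}$ for almost every word. Indeed, the difference is real analytic in the word, and it is not identically zero by (a). For such words, $q_t$ is a nonconstant function of $y_t$, so its values span $\mathbb R^2$.

Suppose that $\mathbb P_{x,\theta}=\mathbb P_{x',\theta_0}$. After every word, the two normal mixtures coincide. They have the same variance $h_t$ and the same mixing measure. By (a), the two affine functions $\omega_j+\alpha_jy^2+\beta_jh$ are the same in both models, up to their order.

Relabel the first model so that the orders match. Then the $h_{t,j}$ agree for $t\ge2$. By (b), the $\pi_t$ and $q_t$ agree for $t\ge3$. Since $\pi_4=q_3P$, fact (b) shows that the transition matrices agree. Thus $\theta$ equals $\theta_0$ or its relabelled version, and the latter is not in $\Theta$.

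**Nonsingularity of $\mathbf I$.** Suppose that $v^\top\dot\ell_t=0$ almost surely. By (b), the four functions $f(\cdot\,;h_{t,i})$ and $\partial_hf(\cdot\,;h_{t,i})$ are almost surely linearly independent. Hence $G_tv=0$ almost surely for all $t$, and so $\partial_\theta\phi_t\,v=0$. This reads
$$
v_{\omega_j}+v_{\alpha_j}Y_t^2+v_{\beta_j}h_t=0\quad(j=1,2),\qquad q_t\dot P=0,
$$
where $\dot P$ is the derivative of $P$ in the direction $v$. Conditionally on $X_1$, the words have a positive density, so by continuity these identities hold for all words. Facts (a) and (b) give $v=0$. ∎
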